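# Kollar–Strack–Vollhardt ferromagnetism at all phonon frequencies and with several holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsura and Miyao proved that one-hole ferromagnetism in the Kollar–Strack–Vollhardt (KSV) model survives Holstein coupling if the phonon frequency is large. We remove the frequency restriction, keeping their condition on the interactions, on the hypercubic ($d\ge2$), triangular, bcc and fcc lattices. On every KSV graph we give a criterion valid for all frequencies and all photon couplings. In a large parameter region it also improves the original electronic criterion. Finally, for large direct exchange, we prove saturated ferromagnetism on hypercubic lattices with any fixed number of holes, uniformly in the volume and the frequency.

## 1. Model and results

### 1.1 The model

A *KSV graph* $(\Lambda,\mathscr B)$ is a finite simple $Z$-regular graph, $Z\ge1$, in which every nonempty proper set of sites has at least $Z$ boundary bonds. Every connected vertex-transitive graph has this property [Ma]. Put $N=|\Lambda|$, and let $\mathscr D=\sum_x n_{x\uparrow}n_{x\downarrow}$ count the doubly occupied sites (doublons). The bond Hamiltonian is

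$$
\begin{aligned}
h_{xy}={}&\sum_\sigma\big[-t+X(n_{x,-\sigma}+n_{y,-\sigma})\big](c^*_{x\sigma}c_{y\sigma}+\text{h.c.})+Vn_xn_y\\
&-F\big(\tfrac12n_xn_y+2\mathbf S_x\cdot\mathbf S_y\big)+F'(c^*_{x\uparrow}c^*_{x\downarrow}c_{y\downarrow}c_{y\uparrow}+\text{h.c.}).
\end{aligned}
$$

We study the Hamiltonian of [KM], with both boson fields present:

$$
H=U\mathscr D+\sum_{\{x,y\}\in\mathscr B}e^{-i\gamma n_y\mathcal A_{xy}}h_{xy}e^{i\gamma n_y\mathcal A_{xy}}+H_{\rm f}+\omega\sum_xb_x^*b_x+\sqrt{E_{\rm p}\omega}\sum_xn_x(b_x^*+b_x).
$$

Here $H_{\rm f}$ is the free photon energy in a box. The operator $\mathcal A_{xy}$ is the integral along the bond of the quantized vector potential with ultraviolet cutoff [KM, §1.7]. The Holstein model is the case $\gamma=0$.

Throughout, $F>0$, $\omega>0$ and $E_{\rm p}\ge0$. Write $x_\pm=\max\{\pm x,0\}$ and

$$
\tau=|t|,\qquad W=V-F,\qquad \kappa=\frac{(X-t)^2}{F},\qquad q=\kappa+|F'-\kappa|,
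$$

$$
U_{\rm e}=U-2E_{\rm p},\qquad U_{\rm KSV}=Z\big(2\tau+|W-2\tau|+q\big),\qquad \Delta=U_{\rm e}-U_{\rm KSV}.
$$

In statements about one hole ($N-1$ electrons) we assume, as in [KSV, KM], that $t\le0$ or the graph is bipartite. Let $\lambda\ge0$ be the one-hole polaron energy, defined in (3) below. The one-hole conclusion is the following.

> **(FM)** Every ground state has spin $(N-1)/2$. The ground-state energy is $W(|\mathscr B|-Z)-Z\tau-E_{\rm p}(N-1)+\lambda$. The ground space has dimension $N$ if $t\ne0$, and $N^2$ if $t=0$.

### 1.2 Previous results

Nagaoka [Na] proved one-hole ferromagnetism at $U=\infty$, and Miyao [Mi] added phonons and photons in that limit. At finite $U$ and without bosons, Kollar, Strack and Vollhardt [KSV] proved it for $U>U_{\rm KSV}$.

The best result I know at finite $U$ with bosons is that of Katsura and Miyao. Their main theorem [KM, Theorem 1.5] gives (FM) for $\gamma=0$ and $X\neq t$ if

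$$
\Delta>0\qquad\text{and}\qquad \omega\ge\frac{4Z\tau E_{\rm p}}{3\Delta}. \tag{1}
$$

Their Theorems 1.8 and 1.9 cover all $\omega$, respectively all $\gamma$, if $\Delta>Z\tau$.

With no holes and no bosons, the KSV bound was improved in [BS, Sz]. For several holes, [KSV, §IV] notes that its proof does not readily extend. In the pure $U=\infty$ Hubbard model, saturation fails with two holes on large tori [To]. Positive results for that model, such as those in [BSL], show that the polarized state attains the ground-state energy asymptotically.

### 1.3 New results

**Theorem 1 (all graphs, all couplings).** Put

$$
u_0=\max\Big\{W+q,\ \ \tau+|2X-t|-F,\ \ \tau-F-\tfrac W2\Big\}+\tfrac12(W+\tau)_- .
$$

On every KSV graph, (FM) holds if $U_{\rm e}>Zu_0+\min\{\tau,\lambda\}$. In particular, $U_{\rm e}>Zu_0+\tau$ suffices for all $\omega$ and $\gamma$. Moreover,

$$
Zu_0\le U_{\rm KSV}-Z(2\tau-W_+)_+ . \tag{2}
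$$

By a *standard lattice* we mean the hypercubic ($d\ge2$), triangular, bcc or fcc lattice, with period $L\ge3$ along each primitive vector.

**Theorem 2 (Holstein coupling on lattices).** On a standard lattice, let $\gamma=0$ and $W\ge0$. Then (FM) holds for every $\omega>0$ if

$$
U_{\rm e}>Zu_1,\qquad u_1=\max\{W+q,\ \ 2\tau-F,\ \ \tau+|2X-t|-F\}.
$$

Conversely, if $U_{\rm e}<ZW$, then on all sufficiently large bipartite KSV graphs of degree $Z$ no ground state has maximal spin.

Thus for $X=t$, $F'=0$ and $V\ge\max\{F,2\tau\}$, the exact large-volume threshold on bipartite standard lattices is $U=2E_{\rm p}+Z(V-F)$, at every frequency.

**Corollary 3 (no frequency threshold).** Assume $\Delta>0$.

1. On a standard lattice with $\gamma=0$, (FM) holds for every $\omega>0$.
2. On any KSV graph, (FM) holds for every $\omega>0$ and every $\gamma\in\mathbb R$ if $V-F\le(2-1/Z)\tau$, or if $\Delta>\tau$.

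**Theorem 4 (any fixed number of holes).** For every $d\ge2$ and $M\ge1$ there is $C_0=C_0(d,M)$ with the following property. Consider $N-M$ electrons on the hypercubic torus $\mathbb Z_L^d$, $L\ge C_0$, and suppose

$$
F>C_0\tau,\qquad F-V>C_0\tau,\qquad U_{\rm e}>C_0(\tau+|W|+q).
$$

Then every ground state has spin $(N-M)/2$, for all $\omega$, all $\gamma$ and either sign of $t$. If $M<2d$, the condition on $F-V$ is unnecessary.

Theorem 1 contains the main theorem of [KM] on every KSV graph. Indeed, (1) implies $\lambda\le\frac34\Delta$ by (9) below.

For example, take the cubic lattice with $X=F'=0$ and $V=F=\tau$. The result of [KM] requires $U_{\rm e}>36\tau$ at large frequency and covers all frequencies for $U_{\rm e}>42\tau$. Theorem 2 covers all frequencies for $U_{\rm e}>12\tau$. Theorem 1 also covers all photon couplings for $U_{\rm e}>13\tau$.

**What is not proved.** Corollary 3 leaves open the window $W>(2-1/Z)\tau$, $0<\Delta\le\tau$, if photons are coupled or the graph is not a standard lattice. There Theorem 1 still applies when $\lambda<\Delta$. Theorem 4 does not reach positive hole density.

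**Method.** The threshold (1) arises because [KM] bound the kinetic and boson energy of states with doublons below by zero. We show that such states also pay a polaron energy. For several holes, we compare with spinless fermions and bound the error by the exchange energy.

## 2. Reduction to bonds

Let there be $N-M$ electrons. We use the following facts from [KM, §2.1, §3.2, Appendix C].

The Lang–Firsov transformation removes the linear phonon coupling, replaces $U$ by $U_{\rm e}$, and adds the constant $-E_{\rm p}(N-M)$. It commutes with the total spin. Each bond term becomes $\tilde h_{xy}$, where

$$
\tilde O_{xy}=\Phi_{xy}^{-n_y}O_{xy}\Phi_{xy}^{n_y},\qquad
\Phi_{xy}=e^{\alpha(b_x^*-b_x-b_y^*+b_y)}e^{i\gamma\mathcal A_{xy}},\qquad \alpha=\sqrt{E_{\rm p}/\omega}.
$$

Uncoupled photon modes are in their vacuum in every ground state, and we discard them. The remaining boson space can be written as $L^2(\mathbb R^m,d\xi)$ so that:

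- the free energy is $H_{\rm b}=\frac12\sum_j\nu_j(-\partial_j^2+\xi_j^2-1)$, with all $\nu_j>0$;
- each $\Phi_{xy}=\Phi_{yx}^{-1}$ is a real translation.

All Hamiltonians below are bounded perturbations of $H_{\rm b}$ and have compact resolvent. Operator inequalities are meant as forms. The polaron energy is

$$
\lambda=\min_{\sum_x\|\rho_x\|^2=1}\Big\{\sum_x\langle\rho_x,H_{\rm b}\rho_x\rangle+\tau\sum_{\{x,y\}\in\mathscr B}\|\rho_y-\Phi_{xy}\rho_x\|^2\Big\}. \tag{3}
$$

Let $K$ be the transformed Hamiltonian minus the constant $W(|\mathscr B|-ZM)-Z\tau M-E_{\rm p}(N-M)$. For real $u$, put

$$
k_{xy}=h_{xy}-W(n_x+n_y-1)+\tau(2-n_x-n_y)+u(n_{x\uparrow}n_{x\downarrow}+n_{y\uparrow}n_{y\downarrow}).
$$

By regularity of the graph,

$$
K=H_{\rm b}+\sum_{e\in\mathscr B}\tilde k_e+(U_{\rm e}-Zu)\mathscr D. \tag{4}
$$

We split $k_{xy}$ into blocks, following de Boer and Schadschneider [BS]. Let $T=\sum_\sigma(c^*_{x\sigma}c_{y\sigma}+\text{h.c.})$. It has eigenvalues $\pm1$ when $n_x+n_y\in\{1,3\}$. Let $|\pm\rangle=(|2,0\rangle\pm|0,2\rangle)/\sqrt2$. Then $T|-\rangle=0$, and $T|+\rangle$ is twice the normalized singlet. Direct evaluation gives:

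| Bond states | Block of $k_{xy}$ |
|---|---|
| no electrons | $W+2\tau$ |
| one electron | $\tau-tT$ |
| triplet | $0$ |
| $\lvert-\rangle$ | $u-W-F'$ |
| singlet and $\lvert+\rangle$ | $\begin{pmatrix}2F&2(X-t)\\2(X-t)&u-W+F'\end{pmatrix}$ |
| three electrons | $u+F-\tau+(2X-t)T$ |
| four electrons | $2u+W+2F-2\tau$ |

Let $\mathcal E\ge0$ be the sum over bonds of the dressed one-electron blocks $\tau-t\tilde T_e$. It commutes with $\mathscr D$. Let $\mathscr S$ be twice the sum of the singlet projections of all bonds.

Since $q=\max\{F',2\kappa-F'\}$, the table shows:

$$
\text{if }u>W+q,\text{ the dressed two-electron blocks sum to at least }\varepsilon\mathscr S\text{ for some }\varepsilon>0. \tag{5}
$$

Also $2|X-t|\le F+\kappa$ and $\kappa\le q$, so

$$
\tau+|2X-t|-F\le2\tau+q. \tag{6}
$$

Let $B_{ij}$ count the bonds whose endpoints have occupations $i$ and $j$, in either order. If $M=1$ and $\mathscr D=D$, there are $D+1$ empty sites. Hence

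$$
2B_{00}+B_{01}+B_{02}=Z(D+1),\qquad 2B_{22}+B_{12}+B_{02}=ZD.
$$

Subtracting these identities, and separately using the cut condition $B_{01}+B_{02}\ge Z$, gives

$$
B_{01}+2B_{00}=Z+B_{12}+2B_{22},\qquad 2B_{00}\le ZD. \tag{7}
$$

The last step of both one-hole proofs is the one used in [KM].

**Lemma 5.** If $M=1$ and $K\ge\lambda+\varepsilon(\mathscr D+\mathscr S)$ with $\varepsilon>0$, then (FM) holds.

*Proof.* On the maximal-spin sector, $K=H_{\rm b}+\mathcal E$, whatever $U,V,X,F,F'$ are. This restriction is unitarily equivalent to $N$ copies of the operator in (3). For $t\ne0$ that operator has a simple lowest eigenvalue [KM, Propositions 5.1, 5.2 and Appendix C]. For $t=0$ its lowest eigenvalue has multiplicity $N$.

Hence $\min\sigma(K)=\lambda$, and every ground state is annihilated by $\mathscr D$ and $\mathscr S$. For each position of the hole, the state is therefore symmetric under exchange of neighbouring spins.

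The graph with the hole removed is connected, because each component needs $Z$ bonds to the hole. So the state is symmetric in all spins and has maximal spin. ∎

## 3. Proof of Theorem 1

The next lemma extends the one-hole modulus inequality of [KM] to sectors with doublons. It uses the square root of a density as a trial function, as in the Hoffmann-Ostenhof inequality [HO].

**Lemma 6.** Let $i\in\{0,1\}$. On a sector with exactly $n\ge1$ sites of occupation $i$,

$$
H_{\rm b}+\mathcal E\ge\lambda-\frac{\tau}{n}\,(2B_{ii}+B_{i2}).
$$

*Proof.* Take $i=0$. Regard a normalized $\Psi$ as a function of $\xi$ with values in the electronic space, whose norm we write $|\cdot|$. Set

$$
\rho_x(\xi)=n^{-1/2}\,|\mathbf 1_{n_x=0}\Psi(\xi)|.
$$

Then $\sum_x\|\rho_x\|^2=1$. Taking a pointwise norm does not increase gradients, so

$$
\sum_x\langle\rho_x,H_{\rm b}\rho_x\rangle\le\langle\Psi,H_{\rm b}\Psi\rangle .
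$$

Fix a bond $\{x,y\}$. Let $\Psi_{01}$ and $\Psi_{10}$ be the components with $(n_x,n_y)=(0,1)$ and $(1,0)$. This bond contributes $\tau\|\Psi_{10}-R\Phi_{xy}\Psi_{01}\|^2$ to $\langle\mathcal E\rangle$, where $R$ is an electronic unitary.

Put $f_x=n^{-1/2}|\Psi_{01}|$ and $f_y=n^{-1/2}|\Psi_{10}|$. Since $\Phi_{xy}$ is a translation, the contribution is at least $n\tau\|f_y-\Phi_{xy}f_x\|^2$. Since $0\le f_x\le\rho_x$ and $0\le f_y\le\rho_y$,

$$
\|\rho_y-\Phi_{xy}\rho_x\|^2\le\|f_y-\Phi_{xy}f_x\|^2+\big(\|\rho_x\|^2-\|f_x\|^2\big)+\big(\|\rho_y\|^2-\|f_y\|^2\big).
$$

Summed over bonds, the two brackets give $\langle2B_{00}+B_{02}\rangle/n$. Inserting $\rho$ in (3) yields

$$
\lambda\le\Big\langle H_{\rm b}+\frac1n\mathcal E+\frac\tau n(2B_{00}+B_{02})\Big\rangle ,
$$

which implies the claim.

For $i=1$ the same proof gives (3) with every $\Phi_{xy}$ inverted. The reflection $\xi\mapsto-\xi$ shows that the minimum is still $\lambda$. ∎

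*Proof of Theorem 1.* Put $v=\frac12(W+\tau)_-$ and $\eta=\min\{\tau,\lambda\}$. Choose $u>u_0-v$ with $U_{\rm e}-Zu>Zv+\eta$. The three- and four-electron blocks are then nonnegative, and (5) applies.

By (7), $Zv\mathscr D\ge2vB_{00}$. Also $W+2\tau+2v\ge\tau$. So (4) gives, for some $\varepsilon>0$,

$$
K\ge K_1+\varepsilon(\mathscr D+\mathscr S),\qquad K_1=H_{\rm b}+\mathcal E+\tau B_{00}+\eta\mathscr D.
$$

The operator $K_1$ commutes with $\mathscr D$. By Lemma 5, it suffices to show $K_1\ge\lambda$ on each sector $\mathscr D=D$.

For $D=0$ this is Lemma 6. For $D\ge1$ and $\eta=\lambda$ it is immediate. For $D\ge1$ and $\eta=\tau$, note that $B_{02}\le D(D+1)$ because the graph is simple. Therefore

$$
\frac{2B_{00}+B_{02}}{D+1}\le B_{00}+D,
$$

and Lemma 6 with $n=D+1$ gives $K_1\ge\lambda$.

It remains to prove (2). By (6) and $v\le W_-/2$,

$$
u_0\le\max\{W,2\tau\}+q+W_-,\qquad\text{while}\qquad U_{\rm KSV}/Z=\max\{W,2\tau\}+q+(2\tau-W)_+ .
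$$

Now use $(2\tau-W)_+-W_-=(2\tau-W_+)_+$. ∎

## 4. Proofs of Theorem 2 and Corollary 3

For Theorem 2 we have $\gamma=0$. Put

$$
\Gamma=Z\tau,\qquad \theta=\min\Big\{1,\frac{E_{\rm p}}{\Gamma+\omega}\Big\},\qquad \mu=\Gamma\theta. \tag{8}
$$

We show that one polaron costs at most $\mu$, while every bond with an odd number of electrons costs at least $\mu/(2Z)$.

### 4.1 Upper bound for one polaron

Let $\Omega$ be the boson vacuum. A localized hole in the vacuum gives $\lambda\le\Gamma$.

Next use the standard partially displaced trial state $\rho_x=N^{-1/2}e^{-r\alpha(b_x^*-b_x)}\Omega$. Its energy in (3) is

$$
E_{\rm p}r^2+\Gamma\big(1-e^{-(1-r)^2\alpha^2}\big)\le E_{\rm p}\big(r^2+(1-r)^2\Gamma/\omega\big).
$$

For $r=\Gamma/(\Gamma+\omega)$ the right side equals $E_{\rm p}\Gamma/(\Gamma+\omega)$. Hence, on every KSV graph,

$$
\lambda\le\mu. \tag{9}
$$

### 4.2 Lower bound for one bond

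**Lemma 7.** Let $[a,a^*]=1$, $\beta=\alpha/\sqrt2$ and $\Phi=e^{2\beta(a^*-a)}$. For all vectors $\phi_1,\phi_2$ in the domain of $a$, possibly carrying further degrees of freedom,

$$
\omega\big(\|a\phi_1\|^2+\|a\phi_2\|^2\big)+\Gamma\|\phi_2-\Phi\phi_1\|^2\ge\frac\mu2\big(\|\phi_1\|^2+\|\phi_2\|^2\big).
$$

*Proof.* Put $\chi_\pm=(\Phi^{1/2}\phi_1\pm\Phi^{-1/2}\phi_2)/\sqrt2$ and $s=\beta^2-\mu/(2\omega)$. By (8), $2s=(E_{\rm p}-\Gamma\theta)/\omega\ge\theta$.

Since $\Phi^{\pm1/2}a\Phi^{\mp1/2}=a\mp\beta$, the left side minus the right side equals $\omega(I_++I_--2\beta z)$, where

$$
I_+=\langle\chi_+,(a^*a+s)\chi_+\rangle,\qquad
I_-=\langle\chi_-,(a^*a+s)\chi_-\rangle+\frac{2\Gamma}{\omega}\|\chi_-\|^2,
$$

and $z=\operatorname{Re}\langle\chi_+,(a+a^*)\chi_-\rangle$.

We bound $z$ in two ways. First, $\pm\sqrt s\,(a+a^*)\le a^*a+s$, so

$$
sz^2\le I_+\,\langle\chi_-,(a^*a+s)\chi_-\rangle .
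$$

Second, $\theta(a+a^*)^2\le\theta(4a^*a+2)\le4(a^*a+s)$, so

$$
\theta z^2\le4I_+\|\chi_-\|^2 .
$$

Together these give $I_+I_-\ge\big(s+\Gamma\theta/(2\omega)\big)z^2=\beta^2z^2$. Hence $I_++I_-\ge2\beta|z|$. ∎

For $e=\{x,y\}$ put $a_e=(b_x-b_y)/\sqrt2$. Then $\Phi_{xy}=e^{2\beta(a_e^*-a_e)}$. Since $a_e^*a_e\le b_x^*b_x+b_y^*b_y$, we have $H_{\rm b}\ge\frac\omega Z\sum_ea_e^*a_e$.

On the subspace $n_x+n_y\in\{1,3\}$, Lemma 7 gives

$$
\frac\omega Za_e^*a_e+\tau(1+\zeta\tilde T_e)\ge\frac{\mu}{2Z}\qquad(-1\le\zeta\le1). \tag{10}
$$

Indeed, for $\zeta=\pm1$ absorb the sign and the electronic hopping unitary into $\phi_1$. Other values of $\zeta$ follow by convexity.

### 4.3 A counting lemma

**Lemma 8.** On a standard lattice, consider a configuration of $N-1$ electrons with at least one doublon. If the number of singly occupied sites is not $1$, then

$$
B_{00}+B_{12}+B_{22}\ge Z/2.
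$$

*Proof.* If no site is singly occupied, (7) gives $2B_{00}\ge Z$. So assume there are at least two such sites.

Each standard lattice is a Cayley graph of $\mathbb Z_L^d$ with $p=Z/2$ bond directions. Fix a direction. Its lines are cycles of length $L$. Each other direction joins a line to a parallel line by a translation, and this makes the set of lines a multigraph:

| Lattice | Directions | Multigraph of lines | Every cut has size at least |
|---|---|---|---|
| hypercubic | $e_1,\dots,e_d$ | $(d-1)$-dimensional torus | $2d-2$ |
| triangular | $e_1,e_2,e_1+e_2$ | doubled cycle | $4$ |
| bcc | $e_1,e_2,e_3,e_1+e_2+e_3$ | triangular torus | $6$ |
| fcc | $e_i,\ e_i-e_j$ | triangular torus, some edges doubled | $6$ |

In all cases every cut has at least $p$ edges.

Call bonds of types $00$, $12$ and $22$ *bad*. If every direction contains a bad bond, we are done. Otherwise fix a direction that has none.

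A line in this direction that contains no $1$ must alternate $0,2,0,2,\dots$. On a line that contains a $1$, every maximal run of other sites has the form $0,2,0,\dots,0$ and lacks exactly one electron. There is therefore exactly one such run in the whole lattice. Call its line *special*. The $1$'s on the special line are consecutive, and every other line is alternating or consists of $1$'s.

*Case 1: the special line contains a $2$, and some line consists of $1$'s.* Let $\mathcal C$ be the set of lines consisting of $1$'s. Every line outside $\mathcal C$ contains a $2$. So each multigraph edge leaving $\mathcal C$ supplies a bond of type $12$.

*Case 2: otherwise.* We claim that some line is alternating and that the special line contains two adjacent $1$'s. If the special line has no $2$, it has $L-1\ge2$ ones, and the doublons lie on alternating lines. If no line consists of $1$'s, then all other lines alternate and all singly occupied sites lie on the special line. This proves the claim.

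Let $\mathcal C$ be the set of alternating lines. Every line outside $\mathcal C$ contains two adjacent $1$'s. Again each edge leaving $\mathcal C$ supplies a bond of type $12$.

In both cases $\mathcal C$ is nonempty and proper, so $B_{12}\ge p$. ∎

### 4.4 Conclusion

*Proof of Theorem 2.* Choose $u_1<u<U_{\rm e}/Z$. The zero- and four-electron blocks are at least $2\tau$. Since $u+F-\tau>\max\{\tau,|2X-t|\}$, the three-electron block is at least $\tau(1+\zeta T)$, where $\zeta=(2X-t)/(u+F-\tau)\in[-1,1]$.

Let $\mathcal E'\ge0$ be the sum of these dressed lower bounds. By (4) and (5),

$$
K\ge K_2+\varepsilon(\mathscr D+\mathscr S),\qquad K_2=H_{\rm b}+\mathcal E+\mathcal E'+2\tau(B_{00}+B_{22}).
$$

The operator $K_2$ commutes with $\mathscr D$. The sector $\mathscr D=D$ has $N-2D-1$ singly occupied sites. We show $K_2\ge\lambda$ on each sector.

For $D=0$, use Lemma 6 with $i=0$.

If there is exactly one singly occupied site, then $B_{01}+B_{12}=Z$, and (7) gives $B_{00}=B_{12}+B_{22}$. Lemma 6 with $i=1$ gives $H_{\rm b}+\mathcal E\ge\lambda-\tau B_{12}$. Hence $K_2\ge\lambda$.

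In all other sectors, use (10), the bound $\mu\le Z\tau$, and (7):

$$
K_2\ge\frac{\mu}{2Z}\big(B_{01}+B_{12}+4B_{00}+4B_{22}\big)=\frac{\mu}{2Z}\big(Z+2B_{12}+2B_{00}+6B_{22}\big).
$$

By Lemma 8 and (9), this is at least $\mu\ge\lambda$. Lemma 5 now gives (FM).

For the converse, doubly occupy one sublattice, remove one electron, and put the bosons in the vacuum. By (4) with $u=U_{\rm e}/Z$, this state has

$$
\langle K\rangle=(U_{\rm e}/Z-W)(|\mathscr B|-Z)+Z\tau .
$$

This is negative for large $N$, whereas $K\ge0$ on the maximal-spin sector. ∎

*Proof of Corollary 3.* Part 2 follows from Theorem 1 and (2). Part 1 follows from part 2 if $W<0$. If $W\ge0$, it follows from Theorem 2, because (6) gives $u_1\le\max\{W,2\tau\}+q\le U_{\rm KSV}/Z$. ∎

## 5. Proof of Theorem 4

With several holes, fermionic signs prevent us from taking moduli. We instead store the spins in an auxiliary register and keep all signs.

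In this section $Z=2d$, $|y-z|$ is the graph distance, and $C$ denotes constants depending only on $d$ and $M$. Put $J=F$ if $M<2d$, and $J=\min\{F,F-V\}$ otherwise. Thus $J>C_0\tau$.

### Step 1: removing doublons

Take $u=|W|+5q+2\tau$ in (4). Since $q\ge|F'|$ and $q\ge\kappa$, we have $u-W\pm F'\ge4\kappa$. So the two-electron blocks sum to at least $\frac F2\mathscr S$. The three- and four-electron blocks are nonnegative, using (6). Hence

$$
K\ge K_3+(U_{\rm e}-Zu)\mathscr D,\qquad K_3=H_{\rm b}+\mathcal E+(W+2\tau)B_{00}+\tfrac J2\mathscr S. \tag{11}
$$

The right side commutes with $\mathscr D$ and agrees with $K$ on the maximal-spin sector. Let $E_{\rm F}$ be the lowest energy in that sector.

A fixed polarized configuration in the boson vacuum gives $E_{\rm F}\le ZM(\tau+|W|)$. If $\mathscr D=D\ge1$, then $B_{00}\le Z(M+D)/2\le ZMD$, so $K_3\ge-ZM|W|D$. For large $C_0$, the right side of (11) therefore exceeds $E_{\rm F}$ on all sectors with doublons.

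It now suffices to prove that every ground state of $K_3$ on $\ker\mathscr D$ has maximal spin. Let $E\le E_{\rm F}$ be its ground-state energy. By spin rotation invariance, it is enough to treat a normalized ground state $\Psi$ of highest weight. Thus $S^+_{\rm tot}\Psi=0$, and $\Psi$ has a fixed number $N_\uparrow\ge(N-M)/2$ of up spins.

Write $\Psi=(\psi_A)$, where $A$ is the set of holes and

$$
\psi_A\in(\mathbb C^2)^{\otimes(\Lambda\setminus A)}\otimes L^2(\mathbb R^m).
$$

Write $A'\sim A$ if the two sets differ by one hop. Each $A$ has at most $ZM$ neighbours. Since $B_{01}+2B_{00}=ZM$, the eigenvalue equation is

$$
\big(H_{\rm b}+g_A-E+\tfrac J2\mathscr S\big)\psi_A=t\sum_{A'\sim A}\epsilon_{AA'}\Phi_{AA'}R_{AA'}\psi_{A'},\qquad g_A=ZM\tau+WB_{00}(A). \tag{12}
$$

Here $R_{AA'}$ carries the hopping spin to its new site, and $\Phi_{AA'}$ is the boson factor. The fermionic sign $\epsilon_{AA'}=\pm1$ does not depend on the spins. A trial state shows that $E\le g_A$ for every $A$.

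### Step 2: controlling spins near the holes

Let $P_{yz}$ exchange the spins at $y,z\notin A$, and put

$$
\delta_A(y,z)=\|(1-P_{yz})\psi_A\|.
$$

This is a pseudometric. Indeed, $(\mathbb C^2)^{\otimes3}$ contains no sign representation of $S_3$. It therefore embeds in copies of the permutation representation $\mathbb C^3$, where $\|(1-P_{ij})w\|=\sqrt2\,|w_i-w_j|$.

Define

$$
s_A^2=\sum_{e\subset\Lambda\setminus A}\delta_A(e)^2=2\langle\psi_A,\mathscr S\psi_A\rangle,\qquad
\ell_A=\max_{y\ne z}\frac{\delta_A(y,z)}{|y-z|}.
$$

We claim that

$$
\sum_A\ell_A^2\le C\sum_As_A^2. \tag{13}
$$

Let $Q\supset A$ be the product of the $d$ coordinate projections of $A$. Then $|Q|\le M^d$. Each component of $Q$ is a box with sides at most $M$, surrounded by a connected shell disjoint from $Q$. Rerouting along these shells shows that any $y,z\notin Q$ are joined outside $Q$ by a path of length at most $|y-z|+C$.

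*Suppose $\Lambda\setminus A$ is connected.* Every site of $Q\setminus A$ reaches $\Lambda\setminus Q$ in at most $M^d$ steps avoiding $A$. The triangle inequality gives $\ell_A\le Cs_A$.

*Suppose it is disconnected.* Then it has a component $Y\subset Q$. Cut the torus along coordinate hyperplanes that contain no holes, so that $Q$ becomes a subset of $\mathbb Z^d$. The set $Y$ has at least $2d$ outer neighbours, and all are holes. Thus $M\ge2d$, and so $W\le-J$.

The set $A\cup Y$ has strictly fewer boundary bonds than $A$. Repeatedly delete its lexicographically last site until $M$ sites remain, and call the result $A^*$. Each deleted site has at most $d$ neighbours in the set, so no deletion increases the boundary. Hence $B_{00}(A^*)\ge B_{00}(A)+1$, and

$$
g_A-E\ge g_A-g_{A^*}\ge J.
$$

Take the real part of the inner product of (12) with $(1-P_{yz})\psi_A$, and write $\delta=\delta_A(y,z)$.

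- The term $H_{\rm b}+g_A-E$ contributes at least $J\delta^2/2$.
- In $\frac J2\mathscr S=\frac J2\sum_e(1-P_e)$, bonds disjoint from $\{y,z\}$ contribute nonnegatively. Each of the at most $2Z$ others contributes at least $-J\delta s_A/2$.
- Each hopping term has modulus at most $\frac\tau2\,\delta\,\delta_{A'}(y',z')$. Here $y',z'$ are the positions of the two electrons before the hop, so $|y'-z'|\le2|y-z|$.

Combining the two cases, for every $A$ we have

$$
\ell_A\le Cs_A+\frac{2\tau}{J}\sum_{A'\sim A}\ell_{A'} .
$$

The adjacency matrix of $\sim$ has norm at most $ZM$. Taking $C_0\ge4ZM$ proves (13).

### Step 3: two estimates uniform in the volume

Put $\Theta_A=s_A^2+\ell_A^2$. Extend $\delta_A$ to all of $\Lambda$ by identifying each hole with an occupied site within distance $M$. At most $ZM$ bonds touch a hole, so $\sum_{e\in\mathscr B}\delta_A(e)^2\le C\Theta_A$. By the triangle inequality, for each fixed $r$,

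$$
\sum_{|y-z|\le r}\delta_A(y,z)^2\le C_r\Theta_A,\qquad\text{and}\qquad \delta_A(y,z)^2\le CL\,\Theta_A\ \text{ for all }y,z. \tag{14}
$$

A *row* is a line in the first coordinate direction. We claim that for every row $\mathcal R$,

$$
\frac1L\sum_{y\in\mathcal R\setminus A}\|n_{y\downarrow}\psi_A\|^2\le C\Theta_A. \tag{15}
$$

We have $1-P_{yz}=\mathbf 1_{\sigma_y\ne\sigma_z}-S_y^-S_z^+-S_y^+S_z^-$. Since $S^+_{\rm tot}\psi_A=0$, expectations in $\psi_A$ satisfy $\sum_{z\ne y}\langle S_y^-S_z^+\rangle=-\langle n_{y\downarrow}\rangle$. Therefore

$$
\tfrac12\sum_{z\notin A}\delta_A(y,z)^2=\big\langle\#\{z\notin A:\sigma_z\ne\sigma_y\}+2n_{y\downarrow}\big\rangle\ge N_\uparrow\|n_{y\downarrow}\psi_A\|^2 .
$$

Join $y\in\mathcal R$ to $z\in\Lambda$ by first moving transversally to the row of $z$, and then along that row. These paths have length at most $dL$. A transverse bond is used by at most $N$ pairs $(y,z)$. A bond in a row is used by at most $L^2\le N$ pairs. So

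$$
\sum_{y\in\mathcal R}\sum_{z\in\Lambda}\delta_A(y,z)^2\le CLN\,\Theta_A .
$$

Since $N_\uparrow\ge N/4$ for large $L$, (15) follows.

### Step 4: comparison with spinless fermions

Fix a *seam* $j\in\mathbb Z_L$. In each row, list the electron spins in order, starting from first coordinate $j$. Pad the list at its end with up spins to length $L$. This defines an isometry $I_A^j$ from the spin space of $\Lambda\setminus A$ into one fixed register $(\mathbb C^2)^{\otimes N}$.

Put $\phi_A=I_A^j\psi_A$. Regard $(\phi_A)$ as a normalized state of spin-up electrons and bosons, tensored with a register on which the Hamiltonian acts trivially. Its energy is at least $E_{\rm F}$.

For each hop $A\to A'$ we construct below a permutation $\pi$ of the register slots with $I_{A'}^jR_{A'A}=\pi I_A^j$. The terms $H_{\rm b}+g_A$ and the fermionic signs are the same for $(\phi_A)$ and $(\psi_A)$. Hence

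$$
E_{\rm F}\le E-\frac J4\sum_As_A^2+\tau\sum_A\sum_{A'\sim A}\mathrm{Err}_j(A,A'), \tag{16}
$$

where $\mathrm{Err}_j(A,A')=|\langle\phi_{A'},\Phi_{A'A}(1-\pi)\phi_A\rangle|$. We claim that

$$
\frac1L\sum_j\mathrm{Err}_j(A,A')\le C(\Theta_A+\Theta_{A'}). \tag{17}
$$

Suppose $\pi=P_1\cdots P_n$ is a product of transpositions. Put $\pi_k=P_1\cdots P_{k-1}$ and $P_k'=\pi_kP_k\pi_k^{-1}$. Then

$$
1-\pi=\sum_k\pi_k(1-P_k)=\tfrac12\sum_k(1-P_k')\,\pi_k\,(1-P_k).
$$

Consequently

$$
\mathrm{Err}_j(A,A')\le\tfrac12\sum_k\|(1-P_k')\phi_{A'}\|\,\|(1-P_k)\phi_A\| . \tag{18}
$$

There are three kinds of hop.

**(a) Along a row, not across the seam.** The lists do not change, so $\pi=1$.

**(b) Along a row, across the seam.** For a given hop this happens for only one $j$. The permutation $\pi$ cyclically shifts the unpadded part of one list. It is a product of fewer than $L$ distinct adjacent transpositions.

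Consecutive electrons in the list are within distance $M+1$. By (14) and Cauchy–Schwarz,

$$
\sum_k\|(1-P_k)\phi_A\|\le C\sqrt{L\Theta_A},\qquad \max_k\|(1-P_k')\phi_{A'}\|\le C\sqrt{L\Theta_{A'}} .
$$

So the error is at most $CL(\Theta_A+\Theta_{A'})$. The average over $j$ removes the factor $L$.

**(c) Between adjacent rows.** One spin is removed from one list and inserted into the other, at a slot number differing by at most $M$. The later entries of the two lists shift by one. The last entry of the receiving list is padding, because that row contained a hole. We move it to the last slot of the other list. This defines $\pi$.

Interleave the two lists into a line of $2L$ slots. Then $\pi$ moves each entry by at most $r=2M+1$. An inverted pair is at distance less than $2r$, so each entry belongs to fewer than $4r$ inversions.

Write $\pi$ as a shortest product of adjacent transpositions. This swaps each inverted pair once and no other pair. Each entry therefore moves fewer than $4r$ times. It follows that each adjacent transposition occurs at most $C$ times, and that each $\pi_k$ moves entries by at most $4r$. Thus every $P_k$ and $P_k'$ exchanges slots at distance at most $C$, and each pair of slots occurs at most $C$ times.

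For such a transposition $P$, the value of $\|(1-P)\phi_A\|^2$ is:

- $\delta_A(y,z)^2$ with $|y-z|\le C$, if both slots hold electron spins;
- $2\|n_{y\downarrow}\psi_A\|^2$ with $y$ within distance $C$ of the seam, if exactly one slot is padding;
- $0$, if both slots are padding.

The same holds for $A'$. Terms of the first kind sum to at most $C\Theta_A$, by (14). Each site of the two rows is near the seam for at most $C$ values of $j$. So terms of the second kind average to at most $C\Theta_A$, by (15). Applying Cauchy–Schwarz in (18) completes the proof of (17).

Finally, average (16) over $j$, and use (17) and (13):

$$
0\le E_{\rm F}-E\le-\Big(\frac J4-C\tau\Big)\sum_As_A^2 .
$$

For large $C_0$ the bracket is positive. Hence every $s_A$ vanishes, and by (13) so does every $\ell_A$. Each $\psi_A$ is then symmetric in all $N-M$ spins, so $\Psi$ has spin $(N-M)/2$. ∎
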